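\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coad}{coad}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ot}{\otimes}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle#1\rangle}}
\newcommand{\Cy}{{\rm C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\XX}{\mathbb X}
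\newcommand{\hb}{\mathsf b}
\newcommand{\CB}{\mathsf B}
\newcommand{\wh}{\widehat}

\title{Cyclic Homology of Quantum Orbits\\ without the Galois Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isomorphism of Maszczyk and S\"utl\"u between relative cyclic homology and Hopf-cyclic homology is extended from Galois quotients of a Hopf algebra, with adjoint coefficients, to all module coalgebras and all SAYD coefficients. For this the algebra of invariants is replaced by an algebra of covariants, a replacement which can be avoided exactly in the Galois case. A derived form of the isomorphism is then proved. Over a perfect field it identifies the derived Hopf-cyclic complex of an arbitrary quantum stabilizer with the absolute Hopf-cyclic complex of its orbit, affine or not. Both theorems have versions for entwinings that involve no Hopf algebra. In particular, the cyclic homology of the base of every principal coalgebra extension is expressed through the total space and the structure coalgebra.
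\end{abstract}

\noindent\emph{Key words:} cyclic homology; Takeuchi--Galois correspondence; SAYD modules; principal extensions

\noindent\emph{Mathematics Subject Classification:} 19D55; 16T05; 16T15; 16E40

\section{Introduction}

In Takeuchi's correspondence \cite{Take} a quotient right module coalgebra $C=H/I$ of a Hopf algebra $H$ plays the part of a stabilizer, and the left coideal subalgebra $B=H^{\co C}$ that of the functions on its orbit. Maszczyk and S\"utl\"u \cite[Theorem~3.4]{MS} lifted this correspondence to cyclic objects. When $B\subseteq H$ is $C$-Galois, they construct an isomorphism
\begin{equation}\label{ms}
\Cy_\bullet(H\mid B)\cong \Cy_\bullet(C,\ad(H))_H
\end{equation}
between Kadison's relative cyclic module \cite{Kad} and the cyclic dual of the Hopf-cyclic object of $C$ with stable anti-Yetter--Drinfeld (SAYD) coefficients \cite{HKRS}.

For Hopf--Galois extensions an isomorphism of this kind is due to Jara--\c{S}tefan \cite{JS}. It was carried over to Hopf algebroids by B\"ohm--\c{S}tefan \cite{BS}, and made equivariant, with coefficients on both sides, by Hassanzadeh--Rangipour \cite{HR}. For coalgebra symmetry the most general result known to us is in the sequel \cite{MS2} to \cite{MS}. There a SAYD module $M(A)$ is attached to each right $H$-comodule algebra $A$, and a map $\Cy_\bullet(A\mid A^{\co C})\to\Cy_\bullet(C,M(A))_H$ is constructed, which is invertible if the extension is Galois.

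The results of \cite{MS,MS2} have three limitations. The Galois condition excludes even classical flag varieties, where $B$ is the ground field. The coefficients are dictated by the extension. Finally, relative homology describes the fibres of the orbital map, and not the orbit. The purpose of this paper is to remove all three.

The first step is to keep all equivariant vector bundles instead of the trivial one alone. Let $V,W$ run over the finite-dimensional $C$-comodules, and put
\[
\cB=\bigoplus_{V,W}\Hom^C(V,W\ot H)\ \subseteq\ \wh H=\bigoplus_{V,W}\Hom(V,W\ot H).
\]
Thus $\wh H$ is a matrix algebra over $H$, and $B$ is a corner of the \emph{algebra of covariants} $\cB$.

\smallskip
\noindent\textbf{Theorem~\ref{strict}.} \emph{For every right $H$-module coalgebra $C$ and every left-right SAYD module $M$, formula \eqref{phi} defines an isomorphism of cyclic modules}
\[
\Cy_\bullet(\wh H\mid\cB,M)^H\longrightarrow\Cy_\bullet(C,M)_H .
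\]

For $M=\ad(H)$ the domain is Kadison's cyclic module. For $C=H/I$ the pair $(\wh H,\cB)$ can be replaced by $(H,B)$, for all $M$, if and only if the extension is Galois (Corollary~\ref{iff}). This recovers \eqref{ms}. We also show that every SAYD module has the form $M(A)$ (Proposition~\ref{inertia}). It follows that every $\Cy_\bullet(C,M)_H$ is a relative cyclic module in Kadison's original sense.

Our main result concerns the orbit itself. We represent it by the dg category $\cP$ of the equivariant vector bundles $V\ot H$, so that ${\rm H}^0(\cP)=\cB$. On the side of the stabilizer we replace $M$ by its bar resolution in the Hopf-cyclic cochain complex of $C$, and denote the resulting derived theories by bold letters.

\smallskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Let the ground field be perfect. For every right $H$-module coalgebra $C$ and every left-right SAYD module $M$ there is an equivalence of mixed complexes inducing
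\[
{\rm HC}_\bullet(\cP,M)^H\cong\mathbf{HC}_\bullet(C,M)_H,
\]
and likewise in Hochschild, periodic cyclic and negative cyclic homology.}

\smallskip
No Galois, flatness or finiteness condition is imposed, and the statement fails over every imperfect field. For principal extensions the dg category can be eliminated.

\smallskip
\noindent\textbf{Corollary~\ref{principal}.} \emph{If $B\subseteq H$ is a principal $C$-extension, over any field, and $M$ is injective as a comodule, then ${\rm HC}_\bullet(B,M)^H\cong\mathbf{HC}_\bullet(C,M)_H$. In particular ${\rm HC}_\bullet(B)\cong\mathbf{HC}_\bullet(C,\ad(H))_H$.}

\smallskip
We prove these three statements simultaneously for entwinings (bijective ones in the last two), with trivial coefficients. They therefore apply to all principal extensions in the sense of \cite{BH04}, including the circle bundles over Podle\'s spheres and the quantum instanton bundle.

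Several ingredients are borrowed. The Galois property of covariants is an instance of the infinite comatrix corings of \cite{EG}. The commutative model for Theorem~\ref{main} is the equivariant complex of Block--Getzler \cite{BG}, and complexes of non-stable coefficients were studied by Shapiro \cite{Sh}. The comparison map combines a twisted trace as in \cite{PP}, the cylindrical modules of \cite{GJ,ZH}, and Quillen's description of the cyclic bicomplex \cite{Qu}. When $H$ is the ground field, the theorem is a form of Koszul duality for Hochschild homology, compare \cite{VdB}. A different description of the cyclic homology of the base of a principal extension, by means of the Ehresmann--Schauenburg coring, is used in \cite{HM}.

\section{Preliminaries}

The first subsection fixes the two settings in which we work, and the second defines the cyclic objects to be compared. The third recalls the cyclic Eilenberg--Zilber theorem. The fourth introduces the derived Hopf-cyclic complex.

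We work over a field $k$, and antipodes are bijective. Coproducts and coactions are written $c\ps1\ot c\ps2$, $v\ns0\ot v\ns1$ and $v\ns{-1}\ot v\ns0$. An AYD module is a left module and right comodule in which $hm$ has coaction $h\ps2m\ns0\ot h\ps3m\ns1S(h\ps1)$. It is stable if $m\ns1m\ns0=m$. A right comodule $N$ \emph{induces} the AYD module $H\ot N$, which is the free module on $N$ with coaction $h\ot\nu\mapsto h\ps2\ot\nu\ns0\ot h\ps3\nu\ns1S(h\ps1)$. We put $\coad(H)=H\ot k$. The module $\ad(H)$ is $H$ with action $h\ps2h'S(h\ps1)$ and coaction $\Delta$. Both are stable.

\subsection{Entwinings and coefficients}

An entwining of an algebra $A$ with a coalgebra $C$ is a map $\psi\colon C\ot A\to A\ot C$ compatible with the product, unit, coproduct and counit. Every coalgebra-Galois extension has one \cite{BH99}. We write tensors as words and abbreviate $\psi(c\ot a)$ to $ca$. With this commutation rule,
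\[
\Omega=A\ot R,\qquad R=\bigoplus_{q\ge0}C^{\ot q},\qquad |c|=1,\quad da=0,\quad dc=-c\ps1c\ps2
\]
is a dg algebra. The bimodule $\Omega^1$ is an $A$-coring, and $\Omega^q$ is its $q$th tensor power over $A$. Right $\Omega^1$-comodules are called entwined modules. A right $C$-comodule $V$ gives the entwined module $V\ot A$, with coaction $v\ot a\mapsto v\ns0\ot\psi(v\ns1\ot a)$.

The coefficients will be a SAYD module $M$ over a Hopf algebra $K$ which coacts on $A$ from the left. We treat two settings together.
\begin{itemize}
\item[(H)] $A=K=H$ with the regular coaction, $C$ is a right $H$-module coalgebra, $\psi(c\ot a)=a\ps1\ot c\cdot a\ps2$, and $M$ is arbitrary.
\item[(E)] $(A,C,\psi)$ is an arbitrary entwining, and $K=M=k$.
\end{itemize}
We let $K$ coact trivially on $C$, so that $\psi$ is colinear. In (H) it is bijective, with $\psi^{-1}(a\ot c)=c\cdot S^{-1}(a\ps2)\ot a\ps1$.

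For a left $K$-comodule $Y$ put $F(Y)=M\Box_KY$. We use two properties of $F$.
\begin{itemize}
\item[(F1)] There is a natural \emph{rotation} $F(Y\ot Y')\to F(Y'\ot Y)$, given by $m\ot y\ot y'\mapsto y'\ns{-1}m\ot y'\ns0\ot y$. Rotating two factors successively is the same as rotating their tensor product, and the full rotation is the identity.
\item[(F2)] $F$ is left exact and commutes with filtered colimits. The functor $F(A\ot-)$ is exact, and $F$ is exact on left $A$-modules in the category of $K$-comodules.
\end{itemize}
Property (F1) follows from the SAYD conditions \cite{HKRS}; it says that $F$ is a trace functor \cite{Kal}. In (H), the exactness assertions of (F2) hold because exact sequences of Hopf modules split, and because the counit gives an isomorphism
\begin{equation}\label{cofree}
F(H\ot Y)\cong M\ot Y,
\end{equation}
with inverse $m\ot y\mapsto m\ns0\ot m\ns1S(y\ns{-1})\ot y\ns0$. For $M=\ad(H)$ the counit of $M$ identifies $F(Y)$ with $Y$ and the rotation with the flip. So (H) with these coefficients is a case of (E).

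\subsection{The cyclic objects}

For a left $K$-comodule algebra $D$, the Hopf-cyclic module $\Cy_n(D,M)^K=F(D^{\ot n+1})$ has the usual faces and degeneracies, with the rotation as cyclic operator. For a $D$-bimodule $L$ in $K$-comodules, let $\langle L\rangle_D$ be the coequalizer of the two maps $F(L\ot D)\to F(L)$ given by the right action, and by the rotation followed by the left action. In (E) this is $L/[L,D]$.

Let $D'$ be $A$ or a matrix algebra over $A$, possibly with local units only, and let $D$ be a comodule subalgebra containing the local units. Put
\[
\Cy_n(D'\mid D,M)^K=\big\langle D'^{\,\ot_Dn+1}\big\rangle_D .
\]
By (F2) this is the quotient of $F(D'^{\,\ot n+1})$ by $n+1$ balancing relations, which the rotation permutes. Hence it is a cyclic module. In (E) it is Kadison's $\Cy_n(D'\mid D)$.

In the same way $\Cy_n(\psi)=\langle\Omega^{n+1}\rangle_A$ is a quotient of $F((\Omega^1)^{\ot n+1})$, and is a cyclic module. Its cyclic operator $t$ is the rotation, while $d_i$ and $s_i$ apply $\varepsilon$ and $\Delta$ to the $i$th copy of $C$, for $0\le i\le n$. In (H) it is $\Cy_\bullet(C,M)_H$, see Lemma~\ref{res}.

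Suppose, in (E), that $A$ is a right $H$-comodule algebra, that $C$ is a right $H$-module coalgebra, and that $\psi(c\ot a)=a\ns0\ot c\cdot a\ns1$. Comparing relations gives $\Cy_\bullet(\psi)=\Cy_\bullet(C,M(A))_H$, where
\begin{equation}\label{MA}
M(A)=(H\ot A)\big/{\rm span}\{ha'\ns1\ot aa'\ns0-h\ot a'a\}
\end{equation}
is the SAYD quotient of the induced module introduced in \cite[Theorem~3.1]{MS2}.

\subsection{Cylindrical modules}\label{cyl}

For the rest of this section $\psi$ is bijective.

Let $z$ be a variable of homological degree $-2$. The theories HN, HP and HC of a mixed complex $(Y,\hb,\CB)$ are computed by $\hb+z\CB$ on $Y[[z]]$, $Y((z))$ and $Y((z))/zY[[z]]$. An \emph{equivalence} is a chain map $\sum_{j\ge0}z^jf_j$ such that $f_0$ is a quasi-isomorphism for $\hb$. It induces isomorphisms in HH and in these three theories. A cyclic object in complexes gives a mixed complex by normalizing and totalizing with direct sums. We write Hochschild chains of length $n$ as $x_0[x_1|\cdots|x_n]$ and use the Koszul rule with $|[x]|=|x|-1$. For example,
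\[
b(x[y])=(-1)^{|x|}\big(xy-(-1)^{|x||y|}yx\big),\qquad d(x[y])=dx[y]-(-1)^{|x|}x[dy].
\]

A cylindrical module $E_{p,r}$ has two commuting paracyclic structures with $t_1^{p+1}t_2^{r+1}=1$. Let $b_i$ and $\CB_i$ be their normalized Hochschild and Connes operators. The following theorem is due to Getzler--Jones \cite{GJ}; see also \cite{KR}.

\begin{Theorem}\label{EZ}
The normalized total complex $\Tot E$, with the operators $b_1+(-1)^pb_2$ and $\CB_1+(-1)^pt_1^{p+1}\CB_2$, is a mixed complex. The shuffle map extends, naturally in $E$, to an equivalence $f$ from $\Tot E$ to the mixed complex of the cyclic module $\diag E$.
\end{Theorem}

We need a map in the opposite direction. Let ${\rm AW}$ be the Alexander--Whitney map, which takes the front $p$-face in the first direction and the back $r$-face in the second. Apply the perturbation lemma to the natural Eilenberg--Zilber deformation retraction. It gives a natural chain map $g'={\rm AW}+O(z)$ into $\Tot E[[z]]$, the latter carrying a perturbed differential. Since $g'f=1+O(z)$ is invertible, we obtain a natural equivalence
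\begin{equation}\label{g}
g=(g'f)^{-1}g'=\sum_j z^jg_j\colon\ \diag E\longrightarrow\Tot E,\qquad g_0={\rm AW}.
\end{equation}
By naturality it applies to cylindrical objects in complexes.

Our example is
\[
E_{p,r}=F\big(A^{\ot p+1}\ot R^{\ot r+1}\big).
\]
Inner faces and degeneracies come from the products and units of $A$ and $R$. The operator $t_1$ moves the last copy of $A$ across $R^{\ot r+1}$ by $\psi^{-1}$ and then rotates it to the front. The operator $t_2$ rotates the last copy of $R$ to the front and then moves it across $A^{\ot p+1}$ by $\psi$. The paracyclic relations and $t_1^{p+1}t_2^{r+1}=1$ follow from (F1) and the multiplicativity of $\psi$. On a word $\mathbf a\,a\,\mathbf y\,y$, both $t_1t_2$ and $t_2t_1$ move $a$ across $\mathbf y$, rotate $ay$, and move $y$ across $\mathbf a$. So $E$ is cylindrical. The same description shows that moving all copies of $R$ to the right is an isomorphism of cyclic objects
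\[
\Phi\colon\ \Cy_\bullet(\Omega,M)^K\longrightarrow\diag E .
\]
For $K=k$ this is the construction of \cite{ZH}.

\subsection{The derived Hopf-cyclic complex}

Let $X_p^q=F(A^{\ot p+1})\ot C^{\ot q+1}\subseteq E_{p,0}$, for $p,q\ge0$. It is paracyclic in $p$. For $0\le i\le q$ let $\delta_i$ apply $\Delta$ to the $i$th copy of $C$. Using the $R$-bimodule structure of $E_{p,0}$, define $\tau$ by $\tau(cx)=xc$ for $c\in C$. These operators commute with those in the direction $p$. Put
\[
\delta'=\sum_{i=0}^q(-1)^i\delta_i,\qquad\delta=\delta'+(-1)^{q+1}\tau\delta_0,\qquad\lambda=(-1)^q\tau,\qquad\mathsf N=\sum_{i=0}^q\lambda^i .
\]
By (F2), normalization in $p$ turns $X_p^q$ into $N_p\ot C^{\ot q+1}$, where
\[
N_p=F(A\ot\bar A^{\ot p}),\qquad \bar A=A/k.
\]
Let $\XX$ be the \emph{direct sum}, over $p,q\geq 0$, of two copies of $N_p\ot C^{\ot q+1}$, placed in homological degrees $p-q$ and $p-q-1$, with
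\begin{align*}
\hb(x,y)&=(b_1x,b_1y)+(-1)^p\big(\delta x,\ (\lambda-1)x-\delta'y\big),\\
\CB(x,y)&=(\CB_1x,\CB_1y)+(-1)^p(\mathsf Ny,0).
\end{align*}

To relate $\XX$ to $E$, consider the normalized Hochschild complex $\Cy(R,L)$ of a dg $R$-bimodule $L$. Divide it by the chains of length at least two and their $b$-boundaries. The kernel of $R\ot R\to R$ is the free bimodule on the elements $\partial c=c\ot1-1\ot c$. Therefore the quotient is $L[C]\oplus L$, where $L[C]\cong L\ot C$ is spanned by the chains $x[c]$. The quotient map $\pi$ is computed by
\begin{equation}\label{leib}
x[yc]\equiv(-1)^{|y|}xy[c]-(-1)^{|x|+|y|}cx[y]\qquad(y\in R,\ c\in C).
\end{equation}
In the quotient $L$ is a subcomplex, and the differential of $x[c]$ is
\begin{equation}\label{small}
\Big(dx[c]+c\ps2x[c\ps1]-(-1)^{|x|}xc\ps1[c\ps2],\ \ (-1)^{|x|}xc-cx\Big).
\end{equation}

\begin{Lemma}\label{pi}
$\XX$ is a mixed complex, and $\pi$ induces a morphism $\pi\colon\Tot E\to\XX$.
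\end{Lemma}

\begin{proof}
The $p$th row of $\Tot E$ is $\Cy(R,L)$ with $L=N_p\ot R$. The kernels of the maps $\pi$ form a mixed subcomplex. Discard also the direct summand of words with no letter from $C$. Identify $L[C]$ with $\bigoplus_qN_p\ot C^{\ot q+1}$ by $x[c]\mapsto cx$. This is the last face in the second direction, so it commutes with $b_1$ and $\CB_1$.

Formula \eqref{small} now becomes $(\delta,\lambda-1)$, and the differential of $L$ is $-\delta'$. Next, $\CB_2(\nu c^0\cdots c^q)=\nu[c^0\cdots c^q]$, which repeated use of \eqref{leib} turns into $\sum_{j=1}^{q+1}\lambda^{-j}(\nu c^0\cdots c^q)$. Since $t_1^{p+1}=\tau^{q+1}=\lambda^{q+1}$, the operator $t_1^{p+1}\CB_2$ induces $\mathsf N$. Thus $\XX$ is a quotient of $\Tot E$.
\end{proof}

The homology theories of $\XX$ are denoted by $\mathbf{HH}_\bullet(\psi)$, $\mathbf{HC}_\bullet(\psi)$ and so on. In (H) we write $\mathbf{HC}_\bullet(C,M)_H$, for the following reason.

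\begin{Lemma}\label{res}
In {\rm(H)} we have $X^q_p=\Cy^q(C,M_p)_H$, where $M_\bullet\to M$ is a resolution by induced AYD modules with a colinear contraction. Consequently ${\rm H}_p(X^q_\bullet)=\Tor^H_p(C^{\ot q+1},M)$, and $\Cy_\bullet(\psi)=\Cy_\bullet(C,M)_H$ as cyclic modules.
\end{Lemma}

\begin{proof}
Let $M_p$ be induced from $F(H^{\ot p+1})$, with the diagonal right coaction of $H^{\ot p+1}$. Then $X_p^q=C^{\ot q+1}\ot_HM_p$. The operator $\tau$ moves $c^0$ to the end and multiplies it by $S^{-1}$ of the coaction, so it is the Hopf-cyclic operator.

By \eqref{cofree}, $M_p=H\ot M\ot H^{\ot p}$, with coaction
\[
h\ot m\ot\mathbf a\mapsto h\ps2\ot m\ns0\ot\mathbf a\ps2\ot h\ps3\,m\ns1\,S(a^1\ps1\cdots a^p\ps1)\,a^1\ps3\cdots a^p\ps3\,S(h\ps1).
\]
The face $d_0$ applies $\varepsilon$ to $a^1$, the inner faces multiply, and
\[
d_p(h\ot m\ot\mathbf a)=hS^{-1}(a^p\ps2)\ot a^p\ps1m\ot a^1\ot\cdots\ot a^{p-1}.
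\]
The augmentation is $h\ot m\mapsto hm$. Put
\[
s(m)=1\ot m,\qquad s(h\ot m\ot\mathbf a)=1\ot h\ps2m\ot\mathbf a\ot S(h\ps1).
\]
The antipode identities give $d_{p+1}s=1$ and $d_is=sd_i$ for $i\le p$. Together with the AYD condition they show that all these maps are colinear. Hence $(-1)^{p+1}s$ is a colinear contraction.

Finally, $\psi$ identifies the pair of maps defining $\Cy_q(\psi)$ with $d_0,d_1\colon X_1^q\to X_0^q$, and the rotation with $\tau^{-1}$.
\end{proof}

\section{The cyclic transform for an arbitrary quantum stabilizer}

We first prove the isomorphism of cyclic objects and compare it with the Galois case. We then prove the derived theorem, and close with the principal and the classical cases.

\subsection{The isomorphism of cyclic objects}

In this subsection and the next, $\psi$ need not be bijective.

Choose a representative, with a basis, of each isomorphism class of nonzero finite-dimensional right $C$-comodules. Let $\{v_j\}_{j\in J}$ be the disjoint union of the bases. The coactions $v_j\mapsto\sum_iv_i\ot u_{ij}$ define a block diagonal matrix $u$ with
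\[
\Delta(u_{ij})=\sum_lu_{il}\ot u_{lj},\qquad\varepsilon(u_{ij})=\delta_{ij}.
\]
For a vector space $L$, let $\wh L=\bigoplus_{V,W}\Hom(V,W\ot L)$ be the space of $J\times J$ matrices over $L$ with finitely many nonzero entries. The \emph{algebra of covariants} is the $K$-comodule subalgebra
\[
\cB=\{x\in\wh A\mid ux=xu\}=\bigoplus_{V,W}\Hom^C(V,W\ot A).
\]
We identify finite-dimensional comodules with their representatives. The choices involved do not matter, since isomorphisms belong to $\cB$.

\begin{Lemma}\label{galois}
The map $\wh A\ot_\cB\wh A\to\wh{\Omega^1}$, $x\ot y\mapsto xuy$, is bijective.
\end{Lemma}

\begin{proof}
The map is a direct sum, over $J\times J$, of copies of
\[
{\rm can}\colon\ \Big(\bigoplus_VA\ot V^*\Big)\ot_\cB\Big(\bigoplus_VV\ot A\Big)\longrightarrow A\ot C,\qquad\xi\ot y\mapsto\xi uy.
\]
For $c\in C$ choose a finite-dimensional right subcomodule $V\subseteq C$ containing $c$, and put $\kappa(c)=\varepsilon|_V\ot c$. Inclusions of comodules lie in $\cB$, so $\kappa$ is well defined and linear. Clearly ${\rm can}(a\kappa(c))=a\ot c$. It remains to show that the elements $a\kappa(c)$ span the domain.

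Any $y\in V\ot A$ lies in a finite-dimensional $C$-subcomodule $W$, whose inclusion into $V\ot A$ belongs to $\cB$. Hence the domain is generated, as a left $A$-module, by the $\xi\ot w$ with $\xi\in W^*$ and $w\in W$. The map $\gamma\colon W\to C$, $\gamma(w)=\xi(w\ns0)w\ns1$, is colinear and $\xi=\varepsilon\gamma$. Therefore $\xi\ot w=\kappa(\gamma(w))$.
\end{proof}

\begin{Theorem}\label{strict}
In both settings, the formula
\begin{equation}\label{phi}
\varphi_n(m\ot x^0\ot\cdots\ot x^n)=m\ot\tr(x^0u\,x^1u\cdots x^nu)
\end{equation}
defines an isomorphism of cyclic modules $\Cy_\bullet(\wh A\mid\cB,M)^K\to\Cy_\bullet(\psi)$. In particular
\[
\Cy_\bullet(\wh H\mid\cB,M)^H\cong\Cy_\bullet(C,M)_H
\]
for every right $H$-module coalgebra $C$ and every SAYD module $M$.
\end{Theorem}

\begin{proof}
Put $L=\wh A^{\,\ot_\cB n+1}$. On $F(L\ot\wh A)\cong F(\wh A\ot L)$ impose two balancing relations: over $\cB$ on the right of $L$, and over $\wh A$ on its left. Imposing them in the two possible orders, and using (F2), gives
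\[
\langle L\rangle_\cB=\langle\wh A\ot_{\wh A}L\rangle_\cB\cong\langle L\ot_\cB\wh A\rangle_{\wh A},\qquad m\ot l\mapsto m\ot l\ot1,
\]
where $1$ is a sufficiently large local unit. The $(n+1)$st tensor power over $\wh A$ of the map in Lemma~\ref{galois} is a colinear bimodule isomorphism
\[
L\ot_\cB\wh A\cong\wh{\Omega^{n+1}},\qquad x^0\ot\cdots\ot x^{n+1}\mapsto x^0ux^1\cdots ux^{n+1}.
\]
Since matrix units are coinvariant, the trace identifies $\langle\wh{\Omega^{n+1}}\rangle_{\wh A}$ with $\langle\Omega^{n+1}\rangle_A$. The composite of these three isomorphisms is $\varphi_n$.

The map $\varphi_n$ replaces each factor $x$ by $xu$ and then contracts the matrix indices cyclically, so it commutes with $t$. The formulas for $\varepsilon(u_{ij})$ and $\Delta(u_{ij})$ show that it commutes with $d_i$ for $i<n$ and with every $s_i$. The last face is $d_n=d_0t$.
\end{proof}

\subsection{Comparison with the Galois case}

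Let $e\in C$ be group-like and $B=\{b\in A\mid eb=be\}$. The corner of $\cB\subseteq\wh A$ belonging to the comodule $ke$ is $B\subseteq A$. So \eqref{phi} restricts to
\[
\varphi^e\colon\ \Cy_\bullet(A\mid B,M)^K\to\Cy_\bullet(\psi),\qquad m\ot a^0\ot\cdots\ot a^n\mapsto m\ot a^0e\,a^1e\cdots a^ne .
\]
For $A=H$, $C=H/I$ and $e=\overline1$, the word on the right is
\[
a^0a^1\ps1\cdots a^n\ps1\ot\overline{a^1\ps2\cdots a^n\ps2}\ot\cdots\ot\overline{a^n\ps{n+1}}\ot\overline1,
\]
which is the formula of \cite{MS}. The first assertion below thus contains \cite[Theorem~3.4]{MS} and, by \eqref{MA}, its generalization in \cite{MS2}.

\begin{Corollary}\label{iff}
If $B\subseteq A$ is $C$-Galois, then $\varphi^e$ is an isomorphism. In {\rm(H)}, with $C=H/I$ and $e=\overline 1$, the map $\varphi^e$ is an isomorphism for all $M$ if and only if $B\subseteq H$ is $C$-Galois.
\end{Corollary}

\begin{proof}
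The Galois condition is Lemma~\ref{galois} with $(A,B,e)$ in place of $(\wh A,\cB,u)$, so the proof of Theorem~\ref{strict} applies.

For the converse put $C'=H/B^+H$, which surjects onto $C$. The extension $B\subseteq H$ is always $C'$-Galois, with translation map $\overline h\mapsto S(h\ps1)\ot_Bh\ps2$. The first assertion then identifies $\varphi^e_0$ with $C'\ot_HM\to C\ot_HM$. For $M=\coad(H)$ this is the projection $C'\to C$. If it is bijective, the extension is $C$-Galois.
\end{proof}

Arbitrary coefficients can also be reached within the setting (E).

\begin{Proposition}\label{inertia}
Every SAYD module $M$ over $H$ is isomorphic to $M(A)$ for some right $H$-comodule algebra $A$. For this $A$ and every right $H$-module coalgebra $C$, we have $\Cy_\bullet(C,M)_H\cong\Cy_\bullet(\wh A\mid\cB)$.
\end{Proposition}

\begin{proof}
Let $U$ run over representatives of the finite-dimensional right $H$-comodules. Give $U^*$ the coaction determined by $\xi\ns0(x)\xi\ns1=\xi(x\ns0)S(x\ns1)$. Consider the comodule
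\[
\mathfrak n=\begin{pmatrix}M&\bigoplus_UM\ot U^*\\ \bigoplus_UU&M\end{pmatrix}.
\]
For $x\in U$ and $y=m\ot\xi\in M\ot U^*$ define
\[
yx=\xi(x)m\ \text{ in the upper corner},\qquad xy=\xi(x\ns0)\,x\ns1m\ \text{ in the lower corner}.
\]
All other products are zero, so the multiplication is associative. Both products are colinear, the second by the AYD condition. Adjoining the two diagonal idempotents gives a comodule algebra $k^2\oplus\mathfrak n$.

Let $\mathsf E={\rm End}_k(k[t])$ with the trivial coaction, and let $\mathsf E_0$ be the ideal of operators of finite rank. The trace identifies $\mathsf E_0/[\mathsf E,\mathsf E_0]$ with $k$. Also $\mathsf E=[\mathsf E,\mathsf E]$, because $\beta t-t\beta=\alpha$ is solved by $\beta(1)=0$ and $\beta(t^{n+1})=t\beta(t^n)+\alpha(t^n)$. Put
\[
A=\mathsf E^2\oplus(\mathsf E_0\ot\mathfrak n)\subseteq\mathsf E\ot(k^2\oplus\mathfrak n).
\]

By \eqref{MA}, the $H$-linear maps from $M(A)$ to a module $N$ correspond to the linear maps $\theta\colon A\to N$ with
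\begin{equation}\label{tw}
\theta(a'a)=a'\ns1\,\theta(aa'\ns0).
\end{equation}
Define $\theta_0\colon A\to M$ by $\alpha\ot m\mapsto\tr(\alpha)m$ on the two diagonal corners of $\mathsf E_0\ot\mathfrak n$, and by zero on the other summands. We check \eqref{tw}. For $a'\in\mathsf E^2$ it is the trace property. For $a'=\alpha\ot m$ and $a\in\mathsf E^2$ it is stability. Omitting the factors from $\mathsf E_0$, for $(a',a)=(x,y)$ it is the definition of $xy$. For $(a',a)=(y,x)$ it follows from
\[
y\ns1(xy\ns0)=y\ns1x\ns1(y\ns0x\ns0)=(yx)\ns1(yx)\ns0=yx .
\]
In all other cases both sides vanish.

Conversely, let $\theta$ satisfy \eqref{tw}. Taking $a'\in\mathsf E^2$ shows that $\theta$ vanishes on $\mathsf E^2$ and off the diagonal, and that it equals $\tr(\alpha)f_i(m)$ on the $i$th diagonal corner. Taking $(a',a)=(x,y)$ gives $f_2(hm)=hf_1(m)$ for $h=\xi(x\ns0)x\ns1$. These elements span $H$. Hence $f_1=f_2$ is $H$-linear and $\theta=f_1\theta_0$.

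By the Yoneda lemma, $[h\ot a]\mapsto h\theta_0(a)$ is an isomorphism of modules $M(A)\to M$. It is colinear because $\theta_0$ is. The last assertion is Theorem~\ref{strict}.
\end{proof}

\subsection{The derived transform}

From now on $\psi$ is bijective. We have $du+u^2=0$. So for a dg $R$-bimodule $L$ the formula
\[
Dx=dx+ux-(-1)^{|x|}xu
\]
is a differential on $\wh L$. Put $\cP=\wh\Omega$ and $\cV=\wh R$, and regard them as dg categories whose objects are the chosen comodules. Then $\cP(V,W)=\Hom(V,W\ot A\ot C^{\ot\bullet})$ is the cobar complex. Its cohomology is $\Ext_C(V,W\ot A)$, which by adjunction is $\Ext(V\ot A,W\ot A)$ in the category of entwined modules. Acting on the cobar resolutions $V\ot\Omega^{\bullet+1}$ by left multiplication, $\cP$ is a dg model for the full subcategory on the objects $V\ot A$ in the derived category of entwined modules. In particular ${\rm H}^0(\cP)=\cB$.

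The cyclic object $\Cy_\bullet(\cP,M)^K$ is defined as for an algebra, using cyclically composable morphisms. In (E) it gives the ordinary cyclic homology of $\cP$. Suppressing $m\in M$, define the twisted trace
\begin{equation}\label{chi}
\chi(x_0[x_1|\cdots|x_n])=\sum_{i_0,\dots,i_n\ge0}(-1)^{i_0+\dots+i_n}\tr\ x_0[\underbrace{u|\cdots|u}_{i_0}|x_1|\cdots|x_n|\underbrace{u|\cdots|u}_{i_n}].
\end{equation}
Here $i_j$ copies of $u$ follow $x_j$, and $\tr$ contracts the matrix indices cyclically. The values lie in the product over $\ell$ of the normalized spaces $\Cy_\ell(\Omega,M)^K$.

\begin{Lemma}\label{theta}
The composite $\Theta=\pi g\Phi\chi$ is a well-defined chain map $\Cy(\cP,M)^K[[z]]\to\XX[[z]]$.
\end{Lemma}

\begin{proof}
The entry $[u]$ is coinvariant and has degree zero, so inserting it affects neither the coefficients nor the Koszul signs. In $(d+b)\chi$, the terms containing $du$ cancel those in which two inserted copies of $u$ are multiplied. The terms in which $u$ multiplies some $x_j$ turn $dx_j$ into $Dx_j$. The remaining terms give $\chi b$. Thus $(d+b)\chi=\chi(D+b)$. Moreover, both $\CB\chi$ and $\chi\CB$ are obtained by rotating the words of \eqref{chi} in all possible ways and placing $1$ in front. Hence $\chi$ commutes with $\CB$.

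It remains to see that the infinite sum is harmless. Let $E^{(s)}\subseteq E$ be defined by the subspaces of $A^{\ot p+1}$ spanned by tensors with at most $s$ factors outside $k$. As $\psi(c\ot1)=1\ot c$, this is a cylindrical subobject. Its image in $\Tot E$ vanishes for $p>s$, and $\pi$ vanishes for $r>1$. By naturality of \eqref{g}, $\pi g$ therefore kills $E^{(s)}_{\ell,\ell}$ for $\ell>s+1$. All the terms of \eqref{chi} are mapped by $\Phi$ into $E^{(n+1)}$, so only finitely many contribute.
\end{proof}

Two more lemmas are needed to show that $\Theta_0$ is a quasi-isomorphism. They use the following d\'evissage, which is the only place where the field matters.
\begin{itemize}
\item[(D)] Let $k$ be perfect and let $C_1,C_2$ be coalgebras. Suppose that a class of $C_1\ot C_2$-comodules contains all external products $Z_1\ot Z_2$ of finite-dimensional comodules, and is closed under direct summands, extensions and filtered unions. Then it contains every comodule.
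\end{itemize}
Indeed, it suffices to consider a simple comodule. This is a simple module over $\Lambda_1\ot\Lambda_2$, where $\Lambda_i$ is dual to a finite-dimensional subcoalgebra of $C_i$. The radicals of the $\Lambda_i$ act by zero. The algebra $(\Lambda_1/{\rm rad})\ot(\Lambda_2/{\rm rad})$ is semisimple since $k$ is perfect, so the module is one of its direct summands.

For a left $C$-comodule $Z$, let $Q(Z)=R\ot Z$ be the dg left $R$-module with $d\zeta=-\zeta\ns{-1}\zeta\ns0$ for $\zeta\in Z$. It is the augmented cobar resolution of $Z$, so the counit contracts it. The counit also contracts $R^{\ge1}$. Hence $k\to R$ is a quasi-isomorphism, and the complexes with differential $\delta'$ are acyclic.

For a dg right $R$-module $P$ and a dg left $R$-module $Q$, the rows $P^{\rm row}=\bigoplus_VP\ot V^*$ and the columns $Q^{\rm col}=\bigoplus_VV\ot Q$, with differentials twisted by $u$, are dg $\cV$-modules. Write $\boxtimes$ for the normalized two-sided bar construction over $\cV$. Multiplying rows by columns gives a chain map
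\[
\mu\colon\ P^{\rm row}\boxtimes Q^{\rm col}\longrightarrow P\ot_RQ,
\]
which is zero on chains of positive bar length. Since $Q(V^*)^{\rm col}=\cV(V,-)$ is representable, the extra degeneracy of the bar construction shows the following.
\begin{itemize}
\item[(Y)] For $Q=Q(V^*)$, the map $\mu$ is a homotopy equivalence, naturally in $P$.
\end{itemize}

Formula \eqref{chi} also makes sense on $\Cy(\cV,\wh L)$, for any dg $R$-bimodule $L$. Following it by $\pi$ and dividing by the subcomplex $L$, we obtain a natural chain map
\[
\vartheta_L\colon\ \Cy(\cV,\wh L)\longrightarrow L[C].
\]

\begin{Lemma}\label{trace}
If $k$ is perfect, $\vartheta_L$ is a quasi-isomorphism for $L=N_s\ot R$, for every $s\ge0$.
\end{Lemma}

\begin{proof}
Call $L$ good if $\vartheta_L$ is a quasi-isomorphism. The source and target of $\vartheta_L$ are exact in $L$ and commute with filtered colimits.

Suppose that $L=Q\ot P$, with $P$ or $Q$ free as a graded module. The map $L[C]\to L$ in \eqref{small} has kernel $\Tor_1^R(P,Q)=0$ and cokernel $P\ot_RQ$. So the second arrow in
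\begin{equation}\label{two}
P^{\rm row}\boxtimes Q^{\rm col}\cong\Cy(\cV,\wh L)\xrightarrow{\ \pi\chi\ }L[C]\oplus L\longrightarrow P\ot_RQ
\end{equation}
is a quasi-isomorphism. The composite is $\mu$.

If $Q=Q(V^*)$, then $\pi\chi$ is a quasi-isomorphism by (Y), and $L$ is acyclic. Hence $Q(V^*)\ot P$ is good for every $P$.

If $P=R$, then $P^{\rm row}=\bigoplus_VQ(V^*)$ is acyclic. Filtering by length shows that $\Cy(\cV,\wh L)$ is acyclic. The map $L\to P\ot_RQ$ is the action $R\ot Q\to Q$, which is a quasi-isomorphism. By \eqref{two}, $L[C]$ is then acyclic too. Hence $Q\ot R$ is good for every $Q$.

For a $C$-bicomodule $Z$, placed in degree one, let $L(Z)=R\ot Z\ot R$ with
\[
d\zeta=-\zeta\ns{-1}\zeta\ns0-\zeta\ns0\zeta\ns1.
\]
This is exact in $Z$, and $L(V^*\ot W)$ has the form $Q(V^*)\ot P$. By (D), every $L(Z)$ is good.

Now let $L=N_s\ot R$. The entwining induces a bijection $C\ot N_s\to N_s\ot C$, so $L$ is free on $N_s$ as a left module too. The kernel of the action $L\ot R\to L$ is therefore the free bimodule on $N_s\,\partial C$. Since $d(\partial c)=-c\ps1\,\partial c\ps2-\partial c\ps1\,c\ps2$, this kernel is $L(N_s\ot C)$. Here the left coaction is $\nu\ot c\mapsto\psi^{-1}(\nu\ot c\ps1)\ot c\ps2$, and the right coaction is $1\ot\Delta$. Both the kernel and $L\ot R$ are good, so $L$ is good.
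\end{proof}

Let $\cW=\cP/\cV=\wh{\bar A\ot R}$.

\begin{Lemma}\label{collapse}
If $k$ is perfect, multiplication gives a quasi-isomorphism of dg $\cV$-bimodules
\[
\mu_s\colon\ \mathcal L_s=F(\cP\boxtimes\underbrace{\cW\boxtimes\cdots\boxtimes\cW}_s)\longrightarrow\wh{N_s\ot R}.
\]
\end{Lemma}

\begin{proof}
Let $P=W\ot A\ot\bar A^{\ot i}\ot R$, with differential twisted by $u$ on the left. Let $Y$ be a complex of $K$-comodules and $Z$ a left $K\ot C$-comodule. We claim that
\begin{equation}\label{claim}
F\big((P^{\rm row}\boxtimes Q(Z)^{\rm col})\ot Y\big)\longrightarrow F\big((P\ot_RQ(Z))\ot Y\big)
\end{equation}
is a quasi-isomorphism. As graded $K$-comodules, both arguments have $A$ as first tensor factor. By (F2), both sides are therefore exact in $Z$ and commute with filtered colimits. For $Z=Z_1\ot V^*$, the homotopy equivalence of (Y) is $K$-colinear, so $F$ preserves it. The claim follows from (D).

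The map $\psi^{-1}$ makes $\bar A\ot V^*$ a left $K\ot C$-comodule, and identifies $\cW(V,-)$ with $Q(\bar A\ot V^*)^{\rm col}$. Write $\mu_s$ as a composite of $s$ maps, each collapsing the leftmost remaining $\boxtimes$. Filter each of them by the total length of the other bar constructions. The associated graded map is a direct sum of maps \eqref{claim}. These filtrations are increasing, exhaustive and bounded below, so each of the $s$ maps is a quasi-isomorphism.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $k$ be perfect and $\psi$ bijective. In both settings $\Theta\colon\Cy(\cP,M)^K\to\XX$ is an equivalence of mixed complexes. Thus
\[
{\rm HC}_\bullet(\cP,M)^H\cong\mathbf{HC}_\bullet(C,M)_H
\]
for every right $H$-module coalgebra $C$ and every SAYD module $M$, and ${\rm HC}_\bullet(\cP)\cong\mathbf{HC}_\bullet(\psi)$ for every bijective entwining. The same holds for ${\rm HH}$, ${\rm HP}$ and ${\rm HN}$.
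\end{Theorem}

\begin{proof}
We must show that $\Theta_0=\pi\,{\rm AW}\,\Phi\chi$ is a quasi-isomorphism. Filter its domain by the number $s$ of entries among $x_1,\dots,x_n$ that lie outside $\cV$. The entry $x_0$ is not counted. Filter $\XX$ by $p\le s$. Both filtrations are increasing, exhaustive and bounded below. The map $\Theta_0$ preserves them, because $\XX$ is normalized in $p$.

Multiplying two counted entries, or a counted entry and $x_0$, lowers the filtration. Since $F(\cP\ot-)$ is exact by (F2), the $s$th graded piece of the domain is $\Cy(\cV,\mathcal L_s)$, shifted by $s$. The $s$th graded piece of $\XX$ projects onto $(N_s\ot R)[C]$, with the same shift. The kernel is a complex with differential $\pm\delta'$, so this projection is a quasi-isomorphism.

Consider a term of \eqref{chi} with exactly $s$ counted entries $w_1,\dots,w_s$. Its front $s$-face in the first direction is degenerate unless these entries come immediately after $x_0$. So only terms
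\[
x_0[w_1|\cdots|w_s|y_1|\cdots|y_r],\qquad y_j\in\cV,
\]
contribute to the graded map. The back $r$-face in the second direction multiplies the $R$-components of $x_0,w_1,\dots,w_s$. The result, up to the Koszul sign of the shift, is $\mu_s(x_0\ot w_1\ot\cdots\ot w_s)[y_1|\cdots|y_r]$. Hence the graded map, followed by the projection above, is
\[
\Cy(\cV,\mathcal L_s)\xrightarrow{\ \mu_s\ }\Cy(\cV,\wh{N_s\ot R})\xrightarrow{\ \vartheta\ }(N_s\ot R)[C].
\]
The first arrow is a quasi-isomorphism by Lemma~\ref{collapse} and the filtration by length. The second is one by Lemma~\ref{trace}.
\end{proof}

\begin{Remark}
Perfectness is necessary. Let $k'/k$ be a nontrivial finite purely inseparable extension, and take $H=M=k$ and $C=(k')^*$. Then $\cP$ is quasi-equivalent to the category of nonzero finite-dimensional $k'$-spaces, so ${\rm HH}_1(\cP)=\Omega^1_{k'/k}\neq0$. But $\bar A=0$, so $\XX$ vanishes in positive degrees.
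\end{Remark}

\subsection{Principal extensions and the dual coefficients}

Following \cite[Definition~2.1]{BH04}, a $C$-Galois extension $B\subseteq A$ is \emph{principal} if $\psi$ is bijective, the coaction is $a\mapsto ea$ for a group-like $e$, and $A$ is $C$-equivariantly projective as a left $B$-module. We use two consequences \cite[Lemma~2.3, Theorem~2.5]{BH04}. First, $A$ is a coflat, hence injective, $C$-comodule. Second, there is a bicolinear map $\ell\colon C\to A\ot A$ whose composite with the product is $\varepsilon$. Here the left coaction on $A$ is $a\mapsto\psi^{-1}(a\ot e)$.

\begin{Corollary}\label{principal}
Let $B\subseteq A$ be principal, over any field, and let $M$ be an injective $K$-comodule. Then $\Theta$ restricts to an equivalence $\Cy(B,M)^K\to\XX$. Thus ${\rm HC}_\bullet(B)\cong\mathbf{HC}_\bullet(\psi)$ in {\rm(E)}, while in {\rm(H)}
\[
{\rm HC}_\bullet(B,M)^H\cong\mathbf{HC}_\bullet(C,M)_H,\qquad{\rm HC}_\bullet(B)\cong\mathbf{HC}_\bullet(C,\ad(H))_H .
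\]
\end{Corollary}

\begin{proof}
The restriction of $\Theta$ involves only the block $e$ of $u$, so it commutes with extension of the ground field. The hypotheses are also preserved, and we may assume that $k$ is perfect. Note that $F$ is now exact.

The map $V\ot A\to(V\Box_CA)\ot A$, $v\ot a\mapsto v\ns0\ot\ell(v\ns1)a$, is a morphism of entwined modules, split by multiplication. Hence $V\ot A$ is a direct summand of a finite sum of copies of $A$. In particular it is an injective $C$-comodule, so $\cB\to\cP$ is a quasi-isomorphism. Filtering by length, so is $\Cy(\cB,M)^K\to\Cy(\cP,M)^K$.

The rest is the usual Morita argument. Let $\epsilon\in\cB$ be the identity of $ke$, so that $B=\epsilon\cB\epsilon$. Every object of $\cB$ is a summand of a sum of copies of $ke$. Therefore the bimodules $\cB\epsilon\ot B^{\ot j}\ot\epsilon\cB$, $j\ge0$, resolve $\cB$. For a $\cB$-bimodule $L$ in $K$-comodules consider the inclusion of Hochschild complexes
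\[
F(\epsilon L\epsilon\ot B^{\ot\bullet})\longrightarrow F(L\ot\cB^{\ot\bullet}).
\]
Both sides are exact in $L$. For $L=\cB\epsilon\ot Y\ot\epsilon\cB$, rotating the first factor to the end turns both into bar resolutions of $F(Y\ot B)$. So the inclusion is a quasi-isomorphism for each term of the resolution, and hence for $L=\cB$. Now apply Theorem~\ref{main}.
\end{proof}

If $H$ is cosemisimple, the hypothesis on $M$ is automatic. For induced coefficients, on the other hand, no resolution is needed on the side of the stabilizer.

\begin{Corollary}\label{dual}
Let $k$ be perfect, and let the SAYD module $M$ be a direct summand of an induced AYD module. Then ${\rm HN}_{-n}(\cP,M)^H\cong{\rm HC}^n(C,M)_H$ for every right $H$-module coalgebra $C$. In particular, the ordinary cyclic cohomology of the coalgebra $C$ is ${\rm HN}_{-\bullet}(\cP,\coad(H))^H$.
\end{Corollary}

\begin{proof}
The augmentation $M_\bullet\to M$ maps $\XX$ to the mixed complex $\XX'$ given by the same formulas with $M$ in place of $M_\bullet$. Up to signs, $\XX'[[z]]$ is the total cyclic bicomplex of $\Cy^\bullet(C,M)_H$.

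Summands of induced modules are projective relative to colinearly split surjections of AYD modules. By Lemma~\ref{res} and the comparison theorem, $M_\bullet\to M$ is a homotopy equivalence of complexes of AYD modules. Hence $\XX\to\XX'$ is a homotopy equivalence for $\hb$, and Theorem~\ref{main} applies. Finally, $\Cy^\bullet(C,\coad(H))_H=C^{\ot\bullet+1}$ is the standard cocyclic module of $C$.
\end{proof}

We do not settle whether faithful flatness can replace principality in Corollary~\ref{principal}, or whether the single module $\ad(H)$ already detects the Galois condition in Corollary~\ref{iff}.

\subsection{The classical case}

Let $k$ have characteristic zero. Let $G$ be a linear algebraic group and $G_0$ any closed subgroup, with Lie algebra $\mathfrak g_0$. Take $H=\mathcal O(G)$, $C=\mathcal O(G_0)$ and $M=\ad(H)$.

Entwined modules are the quasi-coherent sheaves on $G/G_0$, and the $V\ot H$ are the homogeneous vector bundles. By Chevalley's theorem these include all powers of an ample line bundle, so they generate the perfect complexes. Hence $\cP$ has the cyclic homology of the variety $G/G_0$ \cite{Kel}. By the Hodge decomposition \cite{Wei}, Theorem~\ref{main} reads
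\[
\mathbf{HH}_n(C,\ad(H))_H\cong\bigoplus_{p-q=n}{\rm H}^q\big(G/G_0,\Omega^p_{G/G_0}\big),\qquad
\mathbf{HP}_n(C,\ad(H))_H\cong\bigoplus_j{\rm H}^{n+2j}_{\rm dR}(G/G_0).
\]
By contrast, the cyclic module of Theorem~\ref{strict} describes the fibres. The action on $\ad(H)$ is trivial, and $C^{\ot\bullet+1}$ is a free resolution of $k$ over $C$. So its Hochschild homology is $H\ot\Tor^C_\bullet(k,k)=\mathcal O(G)\ot\bigwedge^\bullet\mathfrak g_0^*$, the module of differential forms along the fibres of $G\to G/G_0$.

For example, let $G={\rm SL}_2$ and let $G_0$ be a Borel subgroup, so that $B=k$. Then ${\rm HH}_3(H\mid B)=\Omega^3(G)$ is nonzero, whereas $\bigwedge^3\mathfrak g_0^*=0$. Hence \eqref{ms} is false for this orbit, and the covariants in Theorem~\ref{strict} are needed. Likewise $\mathbf{HH}_0(C,\ad(H))_H={\rm HH}_0(\mathbb P^1)=k^2$ differs from ${\rm HH}_0(B)=k$, so $\cP$ cannot be replaced by $B$ in Theorem~\ref{main}.

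\end{document}
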